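# The number of heavy paths in last-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the vertices of $\mathbb Z^d\times\mathbb Z_+$ be open independently with probability $p$, and let $N_n(\alpha)$ count the oriented paths of length $n$ from the origin which visit at least $\alpha n$ open vertices. We give a short proof of the results of Kesten and Sidoravicius on $\lim_n [N_n(\alpha)]^{1/n}$. The proof studies the average weight of the $k$ heaviest paths. This average has bounded differences and is superadditive in the mean, and the growth rate of $N_n(\alpha)$ is the inverse function of its limit.

## 1. Formulation of the problem

The following counting problem was posed by Kesten and Sidoravicius [KS] in connection with directed polymers. Fix $d\ge1$ and $0<p<1$. Each vertex of $\mathbb Z^d\times\mathbb Z_+$ is *open* with probability $p$, independently of the others. (These are the vertices with $X(v)=e^b$ in [KS]; the value of $b$ plays no role.) The last coordinate of a vertex is its *level*. A *path* of length $n$ is a sequence $\pi=(\pi_0,\dots,\pi_n)$ in which every step raises the level by one and moves to a nearest neighbor in $\mathbb Z^d$. Its *weight* $W(\pi)$ is the number of open vertices among $\pi_1,\dots,\pi_n$. Let $\Pi_n$ be the set of the $(2d)^n$ paths of length $n$ from the origin, and for $0\le\alpha\le1$ put
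$$
N_n(\alpha)=\#\{\pi\in\Pi_n: W(\pi)\ge\alpha n\}.
$$

Write $M$ for the almost sure limit of $n^{-1}\max_{\Pi_n}W$. The main results of [KS] are these:

* for $\alpha\ne M$, $[N_n(\alpha)]^{1/n}$ tends almost surely to a constant $\lambda(\alpha)$, which equals $2d$ when $\alpha<p$;
* for $d\ge4$ there is an $\alpha_0\in(p,M]$ such that $\lambda(\alpha)=\lim_n[EN_n(\alpha)]^{1/n}$ for all $\alpha<\alpha_0$;
* for $d\ge4$, $\lambda(\alpha)>1$ for all $\alpha<M$.

We prove all of them, the second for $d\ge3$ and the third for $d\ge1$. Each of our five numbered statements contains the statement with the same number in the arXiv version of [KS].

These ranges of $d$ are not new. Comets, Popov and Vachkovskaia [CPV] showed that $\log\lambda$ is minus the Legendre transform of the polymer free energy, and the above results follow from their work. They use the Gärtner–Ellis theorem, strict convexity of the free energy, and a separate argument at non-exposed points. The shortest earlier proof that we know is Carmona's [C]. He replaces the count by the sums $\sum_\pi e^{-u|W(\pi)-a|}$, takes $n\to\infty$ and then $u\to\infty$ to obtain a large deviation principle, and identifies its rate function by Varadhan's lemma. Information on $\lambda$ then comes from convex duality and from theorems on the free energy.

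The proof below needs no smoothing, free energy or duality (and does not reprove the Legendre formula). The obstacle to a direct treatment is that $\log N_n(\alpha)$ can equal $-\infty$ and is sensitive to changes in a single level. We avoid it by prescribing the number of paths and asking for their weight. For real $k$ with $1\le k\le(2d)^n$ define
$$
A_n(k)=\max\Big\{\frac1{|S|}\sum_{\pi\in S}W(\pi):\ S\subset\Pi_n,\ |S|\ge k\Big\}. \tag{1.1}
$$
The maximum is attained by the $\lceil k\rceil$ heaviest paths. In particular $A_n(1)=\max_{\Pi_n}W$.

To this quantity we apply the combination of superadditivity and concentration which is standard for the free energy (see [CH], [CSY]) and is also used in [C]. Ranking paths and looking at exponentially large ranks is an idea found in Gatea's definition of grid entropy [G], although the superadditive object there is again a smoothed sum.

Apart from Pólya's theorem and the exponential rate of binomial tails, we quote only two facts.

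* *Fekete's lemma.* If $a_{n+m}\ge a_n+a_m$ for all $n,m\ge1$, then $a_n/n\to\sup_m a_m/m$.
* *The bounded differences inequality* [Mc]. If $F$ is a function of $n$ independent random elements, and changing any one of them changes $F$ by at most $1$, then $P\{|F-EF|\ge t\}\le2e^{-2t^2/n}$ for $t>0$.

We say that an event depending on $n$ holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $C_1e^{-C_2n}$, for constants $C_i\in(0,\infty)$ which do not depend on $n$. It suffices to check this for large $n$. By the Borel–Cantelli lemma, such an event almost surely occurs for all large $n$.

The case $r=1$ of the first lemma is the known existence of $M$, with exponential bounds (see [GK], [KS]).

**Lemma 1.** *There is a nonrandom, nonincreasing function $g:[1,2d]\to[0,1]$ such that, for each $r\in[1,2d]$ and $\varepsilon>0$,*
$$
\big|n^{-1}A_n(r^n)-g(r)\big|\le\varepsilon\quad\text{w.o.p.} \tag{1.2}
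$$
*In particular $M$ exists and equals $g(1)$. Moreover $g(2d)=p<M$, and*
$$
g(r^\theta)\ge\theta g(r)+(1-\theta)M\qquad\text{for }1\le r\le2d,\ 0<\theta<1. \tag{1.3}
$$

*Proof.* **Step 1.** We show that for $1\le k\le(2d)^n$ and $1\le\ell\le(2d)^m$,
$$
EA_{n+m}(k\ell)\ge EA_n(k)+EA_m(\ell). \tag{1.4}
$$
Let $S$ consist of the $\lceil k\rceil$ heaviest paths in $\Pi_n$, with ties broken by a fixed ordering. For a vertex $v$ at level $n$, let $B(v)$ be the average weight of the $\lceil\ell\rceil$ heaviest paths of length $m$ from $v$. Continue each $\pi\in S$ by each of the $\lceil\ell\rceil$ heaviest paths of length $m$ from $\pi_n$. This produces $\lceil k\rceil\lceil\ell\rceil\ge k\ell$ distinct members of $\Pi_{n+m}$. Computing their average weight gives
$$
A_{n+m}(k\ell)\ge A_n(k)+\frac1{|S|}\sum_{\pi\in S}B(\pi_n).
$$
The set $S$ is determined by levels $1,\dots,n$. Each $B(v)$ is independent of these levels and has the law of $A_m(\ell)$. Hence the last term has expectation $EA_m(\ell)$, which proves (1.4).

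**Step 2.** By (1.4) the sequence $EA_n(r^n)$ is superadditive, so that
$$
g(r):=\lim_{n\to\infty}n^{-1}EA_n(r^n)=\sup_{n\ge1}n^{-1}EA_n(r^n)
$$
exists. By (1.1), $g$ is nonincreasing with values in $[0,1]$. An arbitrary change of the states in one level changes every $W(\pi)$ by at most $1$, and so changes $A_n(r^n)$ by at most $1$. Apply the bounded differences inequality to the $n$ independent levels, with $t=\varepsilon n/2$. It shows that for large $n$ the event in (1.2) fails with probability at most $2e^{-\varepsilon^2n/2}$.

**Step 3.** Since $A_n((2d)^n)$ is the average weight of all paths, $g(2d)=p$. Also
$$
M=g(1)\ge EA_1(1)=1-(1-p)^{2d}>p.
$$
If $\theta\in(0,1)$ is rational and $\theta n$ is an integer, then (1.4) gives
$$
EA_n(r^{\theta n})\ge EA_{\theta n}(r^{\theta n})+EA_{(1-\theta)n}(1).
$$
Dividing by $n$ and passing to the limit yields (1.3) for rational $\theta$. For general $\theta$, take rationals $\theta'\downarrow\theta$ and use $g(r^\theta)\ge g(r^{\theta'})$. ∎

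The growth rate of $N_n(\alpha)$ is now found by inverting $g$. Define $\lambda(\alpha)=0$ for $\alpha>M$, and
$$
\lambda(\alpha)=\sup\{r\in[1,2d]:g(r)>\alpha\}\qquad\text{for }\alpha<M. \tag{1.5}
$$
The set in (1.5) contains $r=1$.

**Lemma 2.** *For $\alpha\ne M$ and $\varepsilon>0$,*
$$
\big|[N_n(\alpha)]^{1/n}-\lambda(\alpha)\big|\le\varepsilon\quad\text{w.o.p.}
$$
*In particular $[N_n(\alpha)]^{1/n}\to\lambda(\alpha)$ almost surely.*

*Proof.* Let $1\le k\le(2d)^n$. If $N_n(\alpha)\ge k$, then $A_n(k)\ge\alpha n$. In the other direction, every nonempty $S\subset\Pi_n$ satisfies $\sum_{\pi\in S}W(\pi)\le\alpha n|S|+nN_n(\alpha)$, so that
$$
n^{-1}A_n(k)\le\alpha+N_n(\alpha)/k.
$$
Taking $k=r^n$ in these two observations and using (1.2), we obtain
$$
g(r)<\alpha\ \Longrightarrow\ N_n(\alpha)<r^n\quad\text{w.o.p.}, \tag{1.6}
$$
$$
g(r)>\alpha\ \Longrightarrow\ N_n(\alpha)\ge\tfrac12\big(g(r)-\alpha\big)r^n\quad\text{w.o.p.} \tag{1.7}
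$$

If $\alpha>M$, then (1.6) with $r=1$ says that $N_n(\alpha)=0$ w.o.p.

Now let $\alpha<M$. The required lower bound on $[N_n(\alpha)]^{1/n}$ follows from (1.5) and (1.7). The upper bound is trivial if $\lambda(\alpha)=2d$. Otherwise, take any $r\in(\lambda(\alpha),2d]$ and choose $\theta\in(0,1)$ with $r^\theta>\lambda(\alpha)$. By (1.5) and (1.3),
$$
\alpha\ge g(r^\theta)\ge\theta g(r)+(1-\theta)M>\theta g(r)+(1-\theta)\alpha.
$$
Thus $g(r)<\alpha$, and (1.6) gives $[N_n(\alpha)]^{1/n}<r$ w.o.p. ∎

It remains to compare $\lambda(\alpha)$ with $\phi(\alpha):=\lim_n[EN_n(\alpha)]^{1/n}$. The weight of a fixed path in $\Pi_n$ is binomial with parameters $n$ and $p$. By the usual estimate of binomial tails (Stirling's formula, or [DZ], Section 2.2), the limit $\phi(\alpha)$ exists, equals $2d$ for $\alpha\le p$, and is given by
$$
\phi(\alpha)=2d\Big(\frac p\alpha\Big)^{\alpha}\Big(\frac{1-p}{1-\alpha}\Big)^{1-\alpha}\qquad\text{for }p<\alpha<1. \tag{1.8}
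$$
Bounded convergence and Jensen's inequality give
$$
\lambda(\alpha)=\lim_{n\to\infty}E\big\{[N_n(\alpha)]^{1/n}\big\}\le\phi(\alpha)\qquad\text{for }\alpha\ne M. \tag{1.9}
$$

## 2. Comparison of $\lambda$ with $\phi$

We begin with the range in which equality holds in (1.9) in every dimension.

**Lemma 3.** *For $d\ge1$ and $\alpha\le p$, $\lambda(\alpha)=\phi(\alpha)=2d$.*

*Proof.* By Lemma 1, $g((2d)^\theta)\ge\theta p+(1-\theta)M>p\ge\alpha$ for all $\theta\in(0,1)$. Let $\theta\uparrow1$ and use (1.5). ∎

Let $\rho$ be the probability that simple random walk on $\mathbb Z^d$ ever returns to its starting point. By Pólya's theorem, $\rho<1$ for $d\ge3$. In that case equality in (1.9) persists beyond $p$.

The second moment computation which shows this is the classical one for directed polymers ([IS], [B]), and it lies behind the corresponding result in [CPV] too. In [KS] it is shown that $EN_n^2\le C[EN_n]^2$, which requires a careful study of ratios of binomial tails. Because the convergence in Lemma 2 is exponentially fast, the cruder bound $EN_n^2\le C\phi^{2n}$ is enough for us. The device of combining a rough second moment bound with concentration goes back to Frieze [F].

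**Proposition 4.** *Let $d\ge3$ and*
$$
\alpha_0=\min\Big\{1,\ p+\sqrt{p(1-p)(1-\rho)/\rho}\Big\}>p.
$$
*Then $M\ge\alpha_0$, and $\lambda(\alpha)=\phi(\alpha)$ for all $\alpha<\alpha_0$.*

*Proof.* By Lemma 3 we may assume that $p<\alpha<\alpha_0$. Write $N_n$ and $\phi$ for $N_n(\alpha)$ and $\phi(\alpha)$. Put $\xi(v)=\alpha/p$ if $v$ is open, and $\xi(v)=(1-\alpha)/(1-p)$ if not. Then
$$
E\xi(v)=1,\qquad \kappa:=E\xi(v)^2=1+\frac{(\alpha-p)^2}{p(1-p)}<\frac1\rho .
$$
The product
$$
\prod_{i=1}^n\xi(\pi_i)=\Big(\frac\alpha p\Big)^{W(\pi)}\Big(\frac{1-\alpha}{1-p}\Big)^{n-W(\pi)}
$$
is increasing in $W(\pi)$. By (1.8) it is at least $(2d/\phi)^n$ whenever $W(\pi)\ge\alpha n$. Therefore
$$
N_n\le\phi^n(2d)^{-n}\sum_{\pi\in\Pi_n}\prod_{i=1}^n\xi(\pi_i).
$$
Squaring and taking expectations gives $EN_n^2\le\phi^{2n}E\kappa^{J_n}$, where $J_n$ is the number of times $i\in\{1,\dots,n\}$ at which two independent simple random walks from the origin coincide.

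The difference of these walks has the law of a simple random walk observed at even times. Hence the total number $J_\infty$ of coincidences satisfies $P\{J_\infty=j\}=(1-\rho)\rho^j$ for $j\ge0$. It follows that
$$
EN_n^2\le C_3\,\phi^{2n},\qquad C_3=\frac{1-\rho}{1-\kappa\rho}<\infty. \tag{2.1}
$$

Suppose now that $\alpha\ne M$, and let $r>\lambda(\alpha)$. By the Cauchy–Schwarz inequality, (2.1) and Lemma 2,
$$
EN_n\le r^n+\big[EN_n^2\cdot P\{N_n>r^n\}\big]^{1/2}\le r^n+(C_1C_3)^{1/2}\,\phi^ne^{-C_2n/2}.
$$
Taking $n$-th roots gives $\phi\le\max\{r,\phi e^{-C_2/2}\}$. Since $\phi>0$, this forces $\phi\le r$. Letting $r\downarrow\lambda(\alpha)$ and using (1.9), we find
$$
\lambda(\alpha)=\phi(\alpha)>0\qquad\text{for all }\alpha\in(p,\alpha_0)\text{ with }\alpha\ne M.
$$
But $M>p$, and $\lambda$ vanishes to the right of $M$. Hence $M\ge\alpha_0$, and the restriction $\alpha\ne M$ is vacuous. ∎

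## 3. Behavior of $\lambda(\alpha)$ for $\alpha$ near $M$

We know that $\lambda(\alpha)=0$ for $\alpha>M$. To the left of $M$, exponentially many paths are produced in [KS] by showing that heavy paths turn often and then exchanging consecutive steps. Local modifications are also the basis of the much harder theorem of [DKNPS] on paths of exactly maximal weight.

For $\alpha<M$ no such argument is needed. One may let the first $\theta n$ steps be arbitrary and continue optimally afterwards, which is the content of (1.3) for $r=2d$. The resulting bound can also be read off from the concavity of $\log\lambda$ proved in [CPV].

**Proposition 5.** *For $d\ge1$ and $0<p<1$, we have $\lambda(\alpha)>1$ for all $\alpha<M$. More precisely,*
$$
\lambda(\alpha)\ge(2d)^{(M-\alpha)/(M-p)}\qquad\text{for }p\le\alpha<M. \tag{3.1}
$$

*Proof.* The case $\alpha<p$ is contained in Lemma 3. Let $p\le\alpha<M$ and $0<\theta<(M-\alpha)/(M-p)$. By Lemma 1,
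$$
g\big((2d)^\theta\big)\ge\theta p+(1-\theta)M>\alpha .
$$
Thus $\lambda(\alpha)\ge(2d)^\theta$ by (1.5). Letting $\theta$ increase to $(M-\alpha)/(M-p)$ gives (3.1). ∎
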